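# Observational equivalence of simply typed λ-terms is decidable at every observation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two closed simply typed λ-terms are equivalent at an observation type $B$ when no closed term maps them to different normal forms of type $B$. Only five nontrivial equivalences arise in this way: the theories of the canonical term models. The coarsest is decidable by a theorem of Padovani, and the finest is βη-convertibility.

We show that the three theories in between are decidable too. They include observation at the types of Church numerals and of Church-encoded strings. The proof programs contexts in a way that resembles the method behind Nguyễn's Tower-hardness theorem for the safe λ-calculus, where finite automata running on Church-encoded strings stand in for tests that the calculus lacks.

## 1. Introduction

Each simple type $B$, over a single base type $o$, gives rise to a decision problem, *observational equivalence at $B$*:

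- *Input:* two closed simply typed λ-terms $M$ and $N$ of the same type $A$.
- *Output:* is $F\,M =_{\beta\eta} F\,N$ for every closed term $F : A\to B$?

In other words, we ask whether $M$ and $N$ are interchangeable in all programs with result type $B$. Natural choices of $B$ are the Church encodings
$$\mathtt{Bool}=o\to o\to o,\qquad \mathtt{Nat}=(o\to o)\to o\to o,\qquad \mathtt{Str}=(o\to o)\to(o\to o)\to o\to o.$$
Any single $F$ can be tested by normalization, so inequivalence is semi-decidable. The difficulty is to certify equivalence. For $\mathtt{Nat}$ and $\mathtt{Str}$, a type can have infinitely many equivalence classes, so we cannot simply list them.

### 1.1. The five theories

If $B=B_1\to\dots\to B_n\to o$, we may regard its arguments as constants of types $B_1,\dots,B_n$. A *context* is then a closed term $F:A\to o$ over these constants. Five signatures are of special interest.

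| Relation | Constants | What is observed |
|---|---|---|
| $\approx_1$ | $\mathtt c,\mathtt d:o$ | a Boolean |
| $\approx_2$ | $\mathtt a:o\to o$ and $\mathtt c:o$ | a number |
| $\approx_3$ | $\mathtt a,\mathtt b:o\to o$ and $\mathtt c:o$ | a word |
| $\approx_4$ | $\mathtt{new}:((o\to o)\to o)\to o$ and $\mathtt c:o$ | a word over freshly created letters |
| $\approx_5$ | $\mathtt{node}:o\to o\to o$ and $\mathtt c:o$ | a binary tree |

These relations are the theories of the *five canonical term models*. Their classification rests on work of Statman.

**Theorem 1.1** ([BDS13, §3E]). *Observational equivalence at any type either identifies all closed terms of the same type, or is one of the relations*
$$\approx_1\ \supsetneq\ \approx_2\ \supsetneq\ \approx_3\ \supsetneq\ \approx_4\ \supsetneq\ \approx_5 .$$
*The last one is βη-convertibility.*

For instance, with $f,g:o\to o$ and $x:o$, the first equivalence below fails for $\approx_3$ and the second fails for $\approx_4$:
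$$\lambda fgx.\,f(g(f(g\,x)))\ \approx_2\ \lambda fgx.\,f(g(g(f\,x))),$$
$$\lambda hx.\,h(\lambda f.\,f(h(\lambda g.\,g(f\,x))))\ \approx_3\ \lambda hx.\,h(\lambda f.\,f(h(\lambda g.\,g(g\,x)))).$$

Normalization decides $\approx_5$. Padovani [Pad96] proved that $\approx_1$, the theory of the minimal model, is decidable; see also the results of Loader [Loa98] and Schmidt-Schauß [Sch99] on unary PCF. Those arguments compute a finite set of representatives at each type. The remaining three cases are left open in [BDS13], and we know of no later decision procedure for any of them.

### 1.2. The three intermediate cases

**Theorem 1.2.** *The relations $\approx_2$, $\approx_3$ and $\approx_4$ are decidable.*

With Theorem 1.1 and Padovani's theorem, this shows that observational equivalence is decidable at every type.

Part of our argument resembles Nguyễn's proof that β-convertibility is Tower-hard for safe λ-terms [Ngu24]. The gadgets of the classical hardness proofs are unavailable in that fragment. He works instead with regular properties of Church-encoded strings. When a string is needed in a second role, he rebuilds it by a fold and passes the copies to a continuation. Quantification is done by enumerating all cases.

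A context has a similar handicap: it cannot inspect the word that its argument prints. We get around it in three steps.

1. We read the output with a finite automaton, chosen so that its transitions form a group (Lemma 2.2).
2. The context obtains a Church-encoded copy of a printed word by running its argument again, and passes the copy to a continuation. In a finite group, it can also cancel the word using a Church numeral (Lemma 2.4).
3. By enumerating cases, the context can use these copies in a very wide range of ways (Lemmas 3.2 and 4.2).

Section 2 deduces that every context is an instance of one of finitely many templates. This reduces $\approx_2$ and $\approx_3$ to equations over groups with higher-order variables. Sections 3 and 4 decide those equations, and Section 5 reduces $\approx_4$ to $\approx_2$.

### 1.3. Conventions

The terms $M$ and $N$ contain no constants. Terms are taken up to renaming of bound variables, and "long normal" means β-normal and η-long.

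We freely use finite product types inside contexts, writing $t_i$ for the $i$-th projection of $t$. This adds no power: if a closed term and its constants have product-free types, then its normal form is product-free.

The *full hierarchy* over given base sets interprets each arrow type by the set of all functions.

## 2. Observing words or numbers reduces to equations over groups

We introduce a new base type $\mathsf g$ and the *data types*
$$D,E ::= \mathsf g \mid D\to E \mid D_1\times\dots\times D_n\qquad(n\ge0).$$
*Data terms* are λ-terms over these types, with constants for the unit, product and inverse of a group. For a finite group $G$, a *$G$-term* may also use a constant $\gamma:\mathsf g$ for each $\gamma\in G$.

An equation between data terms of type $\mathsf g$ *holds in $G$* if its two sides have the same value whenever closed $G$-terms are substituted for their free variables. This section proves:

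**Theorem 2.1.** *From $M$ and $N$ one can compute a finite set $\mathcal E$ of equations between data terms of type $\mathsf g$ such that:*

- *$M\approx_3N$ if and only if $\mathcal E$ holds in every finite group;*
- *$M\approx_2N$ if and only if $\mathcal E$ holds in $\mathbb Z/p$ for every prime $p$.*

### 2.1. Reading the output in a finite group

A *$G$-context* is a context over $\mathtt c$ and one constant of type $o\to o$ for each element of $G$. If $F$ is a $G$-context, then $F\,M$ has a normal form $\gamma_1(\dots(\gamma_m\,\mathtt c))$. Its *value* is $\gamma_1\cdots\gamma_m\in G$. We write $M\approx_GN$ when $F\,M$ and $F\,N$ have the same value for all $G$-contexts $F$.

**Lemma 2.2.** *The relation $\approx_3$ is the intersection of the $\approx_G$ over all finite groups. The relation $\approx_2$ is the intersection of the $\approx_{\mathbb Z/p}$ over all primes.*

*Proof.* Since $M$ and $N$ have no constants, substituting words for the unary constants of a context applies the same substitution to its output.

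Two distinct words over $\{\mathtt a,\mathtt b\}$ are separated by a morphism to a finite group, because free groups are residually finite. Conversely, two words over $G=\{\gamma_1,\gamma_2,\dots\}$ with different values are distinct. They remain distinct under the injective substitution $\gamma_i\mapsto\mathtt a^i\mathtt b$.

For $\approx_2$, use $\mathtt a\mapsto1\in\mathbb Z/p$ with $p$ large in one direction, and $k\mapsto\mathtt a^k$ in the other. ∎

### 2.2. A calculus with a probe

We shall write contexts in an auxiliary calculus. It has the data types above and the *computation types*
$$C ::= o\mid D\to C\mid C\to C\mid C_1\times\dots\times C_n .$$
There are no functions from computations to data. Hence every subterm of a term of data type has a data type.

A *port* is a type of the form
$$K=D\to\big((E_1\to o)\times\dots\times(E_m\to o)\big)\to o\qquad(m\ge0).$$
For such a port, put $\Phi_j=D\to\mathsf g\times E_j$. Besides the group operations, the calculus has these constants:

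- an infinite set $X$ of *exits* of type $o$, including $\mathtt c$ and another exit $\bot$;
- an *action* of type $\mathsf g\to o\to o$, written $w\cdot z$;
- for each port, $\mathtt{probe}:K\to D\to\big((\Phi_1\to o)\times\dots\times(\Phi_m\to o)\big)\to o$.

A term of port type may return to one of its continuations, or escape without using any. For $\varphi:\Phi_j$ and $u:D\to o$, we abbreviate these behaviours by
$$\mathtt{ret}_j\,\varphi=\lambda dk.\ (\varphi\,d)_1\cdot k_j\,(\varphi\,d)_2,\qquad\qquad \mathtt{esc}\,u=\lambda dk.\ u\,d .$$
Let $\doteq$ be the congruence generated by βη (including pairs), the group laws, the laws $1\cdot z\doteq z$ and $w\cdot(w'\cdot z)\doteq(ww')\cdot z$, and
$$\mathtt{probe}\,(\mathtt{ret}_j\,\varphi)\,d\,k\doteq k_j\,\varphi,\qquad\qquad\mathtt{probe}\,(\mathtt{esc}\,u)\,d\,k\doteq u\,d .$$
So probing a port that returns prints nothing and reveals its whole table $\varphi$. Probing a port that escapes has the same effect as calling it.

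Fix a finite group $G$. We interpret the calculus in the full hierarchy over $[\![\mathsf g]\!]=G$ and $[\![o]\!]=G\times X$. The action is left multiplication, and an exit $x$ denotes $(1,x)$.

In this hierarchy, the function $\mathtt{ret}_j\,\varphi$ determines $j$ and $\varphi$. Indeed, constant continuations reveal $j$ and $(\varphi\,d)_1$, and arbitrary continuations then reveal $(\varphi\,d)_2$. This function also differs from every $\mathtt{esc}\,u$. The two probe equations therefore define a partial function, which we extend arbitrarily. The resulting model is sound for $\doteq$.

Closed terms may contain the constants $\gamma:\mathsf g$. As far as $\doteq$ is concerned, these behave like data variables.

**Lemma 2.3.** *Let $t:o$ be a term each of whose free variables has a data type or a type $D\to o$. One can compute an equality*
$$t\doteq w\cdot x\qquad\text{or}\qquad t\doteq w\cdot(k\,d),$$
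*where $w,d$ are data terms, $x$ is an exit of $t$, and $k$ is a free variable of $t$.*

*In particular, a closed term of port type is $\doteq$-equal either to $\mathtt{ret}_j\,\varphi$ with $\varphi$ closed, or to a closed term $\mathtt{esc}\,(\lambda d.\,w\cdot x)$ with $x$ one of its exits.*

*Proof.* We use reducibility, allowing only the exits of $t$ and only environments with variables of the two stated kinds.

- Every data term is reducible.
- A term of type $o$ is reducible if it is $\doteq$-equal to one of the two forms.
- A function into a computation type is reducible if, in every extension of its environment, it maps reducible terms to reducible terms.
- A tuple is reducible if its projections are.

Reducibility is invariant under $\doteq$ and under extension of the environment. The exits, the action and the variables of type $D\to o$ are reducible.

Let $q$ be reducible of port type, and apply it to fresh variables $d$ and $k_1,\dots,k_m$. In the resulting form, the data terms cannot contain any $k_j$. If its head is some $k_j$, then η gives $q\doteq\mathtt{ret}_j\,\varphi$. Otherwise η gives $q\doteq\mathtt{esc}\,u$ with $u$ reducible. The probe equations now show that $\mathtt{probe}$ is reducible.

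By the usual induction on terms, every term in an allowed environment is reducible. This proves existence in both statements. An equality of the required form can be found by enumerating derivations. ∎

### 2.3. The probe can be programmed

The next lemma is the reason for working in a finite group.

**Lemma 2.4.** *Let $A$ be a simple type, and let $F:A\to o$ be a closed term of the auxiliary calculus with no exit other than $\mathtt c$. There is a $G$-context $F^\flat$ such that, for each closed constant-free $M:A$, we have $[\![F\,M]\!]=(\gamma,\mathtt c)$, where $\gamma$ is the value of $F^\flat M$.*

*Proof.* Translate types by $\mathsf g^\flat=o\to o$. A constant $\gamma$ becomes the corresponding unary constant. The unit becomes the identity, the product becomes composition, and the action becomes application. The inverse becomes the Church numeral $\overline{|G|-1}$.

To translate the probe, let $q$ be a variable of type $K^\flat$ and put
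$$\mathtt{word}\,d=\lambda z.\ q\,d\,\langle\lambda e.z,\dots,\lambda e.z\rangle,\qquad\qquad\mathtt{undo}\,d=\overline{|G|-1}\,(\mathtt{word}\,d).$$
A term of type $E_j^\flat$ is specified by its result under each sequence $\varepsilon[-]$ of projections and applications to fresh variables that leads to type $o$. Define $\mathtt{val}_j\,d:E_j^\flat$ by
$$\varepsilon[\mathtt{val}_j\,d]=\mathtt{undo}\,d\ \big(q\,d\,\langle\lambda e.\mathtt c,\ \dots,\ \lambda e.\varepsilon[e],\ \dots,\ \lambda e.\mathtt c\rangle\big),$$
with $\lambda e.\varepsilon[e]$ in position $j$. Finally, set
$$\mathtt{probe}^\flat=\lambda qdk.\ q\,d\ \Big\langle\lambda e.\ \mathtt{undo}\,d\,\big(k_j\,(\lambda d'.\langle\mathtt{word}\,d',\mathtt{val}_j\,d'\rangle)\big)\Big\rangle_{j\le m}.$$

For correctness, we relate closed auxiliary terms of type $T$ to elements of type $T^\flat$ in the full hierarchy over $G\times X$, where the unary constants act by left multiplication. At $o$, a term is related to its denotation. At $\mathsf g$, it is related to left multiplication by its value. Extend this logically to all types. The relation is invariant under $\doteq$, and every element of $G\times X$ is related to some term.

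It suffices to show that each constant is related to the denotation of its translation. Only the probe needs an argument. Take related arguments, written with the same letters on both sides, and apply Lemma 2.3 to $q$.

If $q\doteq\mathtt{esc}\,u$, both sides give $[\![u\,d]\!]$.

If $q\doteq\mathtt{ret}_j\,\varphi$, then $\mathtt{word}\,d$ multiplies by $(\varphi\,d)_1$ and $\mathtt{undo}\,d$ multiplies by its inverse, for every related pair of arguments $d$. In the definition of $\mathtt{val}_j$, the call to $q$ contributes the factor $(\varphi\,d)_1$, which $\mathtt{undo}$ cancels. So $\mathtt{val}_j\,d$ is related to $(\varphi\,d)_2$, and the table passed to $k_j$ is related to $\varphi$. The factor from the outer call to $q$ is cancelled in the same way. Both sides therefore give $[\![k_j\,\varphi]\!]$.

Thus every closed term is related to the denotation of its translation. Apply this to $F\,M$, noting that $M^\flat=M$. ∎

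### 2.4. Flattening types

A type is *flat* if it is a finite product of ports. We will show that every context comes from a term of flat type. For this we need a way to say that a component of an argument is not used.

Define a logical relation $\sqsubseteq$ on closed auxiliary terms. At $\mathsf g$, it is equality of values. At $o$, we put $t\sqsubseteq t'$ if $[\![t]\!]=[\![t']\!]$ or if the exit of $[\![t]\!]$ is $\bot$. This relation is invariant under $\doteq$.

**Lemma 2.5.** *The relation $\sqsubseteq$ is a preorder. At function types, $t\sqsubseteq t'$ if and only if $t\,u\sqsubseteq t'\,u$ for all closed $u$.*

*Proof.* Transitivity and the second claim follow from reflexivity by induction on types. Reflexivity follows from the fundamental lemma of logical relations once each constant is related to itself. Again, only the probe needs checking.

Let $q\sqsubseteq q'$ have port type. Choose distinct exits $x_1,\dots,x_m\ne\bot$ that occur in neither term. For arbitrary $d\sqsubseteq d'$, we compare $q\,d$ and $q'\,d'$ on the continuations $\lambda e.x_j$, using Lemma 2.3.

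- If $q$ escapes to $\bot$, then probing $q$ also gives the exit $\bot$, which is below everything.
- If $q$ escapes to another exit, then the comparison shows that $q'$ escapes with the same result.
- If $q\doteq\mathtt{ret}_j\,\varphi$, then the comparison shows that $q'\doteq\mathtt{ret}_j\,\varphi'$ and that $(\varphi\,d)_1$ and $(\varphi'd')_1$ have the same value.

In the last case, let $\varepsilon,\varepsilon'$ be related sequences of projections and applications leading from $E_j$ to $\mathsf g$. Use the related continuations $\lambda e.\,\varepsilon[e]\cdot x_j$ and $\lambda e.\,\varepsilon'[e]\cdot x_j$, and cancel the first factor. This shows that $\varepsilon[(\varphi\,d)_2]$ and $\varepsilon'[(\varphi'd')_2]$ have the same value. Hence $\varphi\sqsubseteq\varphi'$, and so $k_j\,\varphi\sqsubseteq k'_j\,\varphi'$ whenever $k\sqsubseteq k'$. ∎

Write $T\lhd T'$ if there are closed terms $\mathtt{in}:T\to T'$ and $\mathtt{out}:T'\to T$, with no exits and no constants $\gamma$, such that
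$$\mathtt{out}\,(\mathtt{in}\,t)\sqsubseteq t$$
for every finite $G$ and every closed $t:T$.

By Lemma 2.5, $\lhd$ is transitive, contains the βη-isomorphisms, and is preserved by products. It is also preserved by $\to$ in both arguments: use $t\mapsto\mathtt{in}\circ t\circ\mathtt{out}$ and $t'\mapsto\mathtt{out}\circ t'\circ\mathtt{in}$. All these constructions are effective.

**Lemma 2.6.** *For each simple type $A$, one can compute a flat type $L$ and witnesses of $A\lhd L$.*

*Proof.* Up to isomorphism, $A=A_1\times\dots\times A_n\to o$. By induction on $A$, it is enough to treat $L\to o$ with $L=K_1\times\dots\times K_n$ flat. We do so by induction on $n$.

Let $D_i$ and $\Phi_{ij}$ be the types attached to $K_i$, and let $L_i$ be $L$ without its $i$-th factor. Let $K_0$ be the port whose input is the empty data tuple and whose continuations have types $D_1\to o,\dots,D_n\to o$. We claim that
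$$(L\to o)\ \lhd\ K_0\times\prod_{i,j}\big(\Phi_{ij}\to L_i\to o\big).$$
This suffices. The induction hypothesis applies to each $L_i\to o$, and a function type from a data type to a flat type is isomorphic to a flat type.

The first component records which port a function $F:L\to o$ calls first, and with which input. The other components record what $F$ does if that port returns. Formally, $\mathtt{in}\,F=\langle h,(H_{ij})_{i,j}\rangle$, where
$$h=\lambda\_\,k.\ F\,\langle\mathtt{esc}\,k_1,\dots,\mathtt{esc}\,k_n\rangle,$$
$$H_{ij}=\lambda\varphi\,b.\ F\,(b\text{ with }\mathtt{ret}_j\,\varphi\text{ inserted at position }i).$$
In the other direction, put
$$\mathtt{out}\,\langle h,H\rangle=\lambda q.\ \mathtt{probe}\ h\ \langle\rangle\ \Big\langle\lambda\psi.\ w\cdot\mathtt{probe}\ q_i\ d\ \big\langle\lambda\varphi.\ w^{-1}\cdot H_{ij}\,\varphi\,q_{-i}\big\rangle_j\Big\rangle_i .$$
Here $\langle w,d\rangle$ abbreviates $\psi\,\langle\rangle$, and $q_{-i}$ is $q$ without its $i$-th component.

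Let $F$ and $q$ be closed, and put $r=\mathtt{out}\,(\mathtt{in}\,F)\,q$. We must show $r\sqsubseteq F\,q$. By Lemma 2.3,
$$F\,\langle\mathtt{esc}\,k_1,\dots,\mathtt{esc}\,k_n\rangle\ \doteq\ w\cdot x\quad\text{or}\quad w\cdot(k_i\,d),\tag{1}$$
with $w$ and $d$ closed. Note that $\mathtt{esc}\,(\lambda d.\bot)$ is below every closed term of its type. There are three cases.

- *The result in (1) is $w\cdot x$.* Then $r\doteq w\cdot x$. Substituting $\lambda d.\bot$ for all the variables in (1) gives $r\doteq F\,q^-$ for some $q^-\sqsubseteq q$. So $r\sqsubseteq F\,q$.
- *The result is $w\cdot(k_i\,d)$ and $q_i\doteq\mathtt{esc}\,u$.* Then $r\doteq w\cdot(u\,d)$. Substitute $u$ for $k_i$ and $\lambda d.\bot$ for the other variables. Again $r\doteq F\,q^-$ for some $q^-\sqsubseteq q$.
- *The result is $w\cdot(k_i\,d)$ and $q_i\doteq\mathtt{ret}_j\,\varphi$.* Then $r\doteq w\cdot(w^{-1}\cdot H_{ij}\,\varphi\,q_{-i})\doteq F\,q$. ∎

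### 2.5. Proof of Theorem 2.1

Apply Lemma 2.6 to the type of contexts, obtaining $(A\to o)\lhd K_1\times\dots\times K_n$. A *template* is a tuple $h$ whose $i$-th component is either some $\mathtt{ret}_j\,\theta_i$ or $\mathtt{esc}\,(\lambda d.\,(\theta_i\,d)\cdot\mathtt c)$, where $\theta_i$ is a fresh data variable. There are finitely many templates. For each of them, Lemma 2.3 computes data terms $w_h,w'_h$ with
$$\mathtt{out}\,h\,M\doteq w_h\cdot\mathtt c,\qquad\qquad\mathtt{out}\,h\,N\doteq w'_h\cdot\mathtt c .$$
Let $\mathcal E$ consist of the equations $w_h=w'_h$. It does not depend on $G$. By Lemma 2.2, it remains to prove that $\mathcal E$ holds in $G$ if and only if $M\approx_GN$.

Suppose that a substitution of closed $G$-terms falsifies $w_h=w'_h$. Apply it to $\mathtt{out}\,h$. Lemma 2.4 turns the result into a $G$-context that separates $M$ from $N$.

Conversely, suppose that $\mathcal E$ holds in $G$, and let $F$ be a $G$-context. View $F$ as an auxiliary term by reading each unary constant $\gamma$ as $\lambda z.\,\gamma\cdot z$. By Lemma 2.3, $\mathtt{in}\,F$ is $\doteq$-equal to a closed instance of a template. Hence $\mathtt{out}\,(\mathtt{in}\,F)\,M$ and $\mathtt{out}\,(\mathtt{in}\,F)\,N$ have the same denotation. These terms are below $F\,M$ and $F\,N$ respectively, and their exit is $\mathtt c\ne\bot$. So $F\,M$ and $F\,N$ have the same value. ∎

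## 3. Equivalence under word observations is decidable

By currying and splitting variables, we assume from now on that data variables have product-free types. We write $(D_1,\dots,D_n)$ for $D_1\to\dots\to D_n\to\mathsf g$.

In a long normal data term, each subterm of type $\mathsf g$ is a group expression in applications $x\,t_1\dots t_n$ of variables. Rewriting these expressions as reduced words, from the inside out, gives the *reduced form* of the term. It is computable. The decidability of $\approx_3$ thus follows from Theorem 2.1 and:

**Theorem 3.1.** *An equation holds in all finite groups if and only if its two sides have the same reduced form.*

The "if" direction is immediate. For the converse, we first show that suitable groups allow arbitrary interpretations of the variables.

**Lemma 3.2.** *If $G$ is a finite nonabelian simple group, then every element of the full hierarchy over $G$ is denoted by a closed $G$-term.*

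*Proof.* Maurer and Rhodes [MR65] proved that, for such $G$, every function $G^m\to G$ is a product of variables and constants.

Proceed by induction on the type $(D_1,\dots,D_n)$. An argument of type $D_i$ is determined by its finite table of values. A term can read this table, since the possible inputs of that argument are definable by the induction hypothesis. The desired result is a function of all these table entries, so the Maurer–Rhodes theorem applies. ∎

Take an infinite supply of operation symbols of each arity. Define $\mathcal F$ inductively as the free group on the *atoms* $f(u_1,\dots,u_m)$, where $f$ is a symbol and $u_i\in\mathcal F$. Define $\mathcal R$ in the same way as a polynomial ring over $\mathbb Z$ whose indeterminates are atoms; it will serve in Section 4. Interpreting the symbols in a group, or in a commutative ring, induces a homomorphism from $\mathcal F$, or from $\mathcal R$, that commutes with the operations.

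**Lemma 3.3.** *Any two distinct elements of $\mathcal F$ are separated by an interpretation in an alternating group $A_n$ with $n\ge5$. Any two distinct elements of $\mathcal R$ are separated by an interpretation in a prime field $\mathbb F_p$.*

*Proof.* Only finitely many atoms occur in the two elements, at any depth. Let $U$ be the finite set consisting of the two elements and all arguments of these atoms.

The free group on these atoms has a homomorphism $h$ to a finite group that is injective on $U$. That finite group embeds in some $A_n$ with $n\ge5$. In the ring case, obtain $h$ by choosing integer values for the atoms that keep the polynomials in $U$ distinct, and then reducing modulo a large prime.

For each atom that occurs, set $f(h(u_1),\dots,h(u_m))=h(f(u_1,\dots,u_m))$. This is consistent because $h$ is injective on $U$. Extend the operations arbitrarily. By induction on depth, the induced homomorphism agrees with $h$ on $U$. ∎

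*Proof of Theorem 3.1.* Let $w\ne w'$ be reduced forms of type $\mathsf g$. Fix a finite set of *labels*, larger than the total number of free and bound variables of $w$ and $w'$. For a type $D=(D_1,\dots,D_n)$ and a label $\ell$, define by recursion on types
$$\mathtt{gen}_{D,\ell}=\lambda x_1\dots x_n.\ f_{D,\ell}(\mathtt{code}\,x_1,\dots,\mathtt{code}\,x_n),$$
$$\mathtt{code}_D\,x=\big(x\ \mathtt{gen}_{D_1,\ell_1}\dots\mathtt{gen}_{D_n,\ell_n}\big)_{\ell_1,\dots,\ell_n}.$$
Here the $f_{D,\ell}$ are distinct symbols, and $\mathtt{code}_D\,x$ is a finite list of terms of type $\mathsf g$.

Give distinct labels to the variables in scope, and replace each variable by the corresponding $\mathtt{gen}$. We claim that two subterms of $w,w'$ of the same type, up to renaming, are equal if their codes are equal in $\mathcal F$.

We use induction on their maximal height. Write them as $\lambda\bar y.u$ and $\lambda\bar y.u'$, and give distinct unused labels to $\bar y$. The corresponding entries of the codes show that $u$ and $u'$ have the same value. Now $u$ and $u'$ are reduced words in applications of variables, and each such application evaluates to an atom. The atom determines the head variable by its label, and it determines the arguments by the induction hypothesis. Distinct applications thus give distinct free generators, so $u=u'$.

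In particular, $w$ and $w'$ have different values in $\mathcal F$. After the substitution they normalize to first-order terms, so their values commute with the homomorphisms of Lemma 3.3. They therefore differ under some assignment in the full hierarchy over some $A_n$ with $n\ge5$. By Lemma 3.2, this assignment is given by closed terms. ∎

## 4. Equivalence under number observations is decidable

We now take $G=\mathbb F_p$, written additively. Closed first-order terms define only affine maps, so Lemma 3.2 fails and more equations hold. The decidability of $\approx_2$ follows from Theorem 2.1 and:

**Theorem 4.1.** *It is decidable whether an equation holds in $\mathbb F_p$ for every prime $p$.*

The plan is to separate the slope of a function from its offset. Terms depend linearly on offsets, but may depend on slopes in an arbitrary way.

### 4.1. Slopes and offsets

For $D=(D_1,\dots,D_n)$, define finite sets $P_D$ and $S_D$ by recursion. Let $P_D=S_{D_1}\times\dots\times S_{D_n}$. An element of $S_D$, called a *slope*, is a family of scalars $\sigma(\pi,i,\rho)\in\mathbb F_p$ indexed by $\pi\in P_D$, $1\le i\le n$ and $\rho\in P_{D_i}$. An *offset* is a function $v:P_D\to\mathbb F_p$.

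An element $a$ of type $D$ in the full hierarchy *has coordinates* $(\sigma,v)$ if, whenever each $a_i$ has coordinates $(\pi_i,v_i)$,
$$a\,a_1\dots a_n=v(\pi)+\sum_i\sum_{\rho\in P_{D_i}}\sigma(\pi,i,\rho)\,v_i(\rho).\tag{2}$$
At type $\mathsf g$ there is only one slope, and the offset is the element itself. At type $\mathsf g\to\mathsf g$, equation (2) reads $a\,x=v+\sigma x$.

**Lemma 4.2.** *For each $\sigma\in S_D$ there is a term $B_\sigma$, with free variables $z_\pi:\mathsf g$ for $\pi\in P_D$, that has coordinates $(\sigma,v)$ whenever each $z_\pi$ has value $v(\pi)$. In particular, all coordinates are realized by closed $\mathbb F_p$-terms.*

*Proof.* We use induction on $D$. Let $x_i$ be an argument with coordinates $(\pi_i,v_i)$.

For $\rho\in P_{D_i}$, applying $x_i$ to the terms $B_{\rho_1},B_{\rho_2},\dots$ with zero offsets gives $v_i(\rho)$. Now change the offset of the $j$-th of these terms to $z$ at a single point $\rho'$, and subtract $v_i(\rho)$. The result is $\pi_i(\rho,j,\rho')\,z$.

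So multiplication by any entry of the arguments' slopes is definable, as a term of type $\mathsf g\to\mathsf g$. By composing and adding such terms, so is multiplication by any polynomial in these entries. Every function $\mathbb F_p^m\to\mathbb F_p$ is a polynomial. For each $\pi\in P_D$, we can thus multiply by the indicator of "the arguments have slopes $\pi$".

Define $B_\sigma$ by summing, over all $\pi$, this indicator times the right-hand side of (2), with $z_\pi$ in place of $v(\pi)$. ∎

### 4.2. A normal form

Repeated use of (2) produces nested sums of products. We record them syntactically.

**Definition 4.3.** The following are defined simultaneously.

- A *call* is $C=x(T_1,\dots,T_n)$. Its *head* $x$ is a variable of type $(D_1,\dots,D_n)$, and each $T_i$ is a slope term of type $D_i$.
- A *network* is an expression
$$\int_{\bar y_1\leftarrow C_1.i_1}\cdots\int_{\bar y_m\leftarrow C_m.i_m}[C_0]\qquad(m\ge0).$$
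For $C$ as above, the *binder* $\bar y\leftarrow C.i$ binds, in what follows it, one variable for each argument type of $D_i$. The head of $C_0$ must be free in the network, and is called the head of the network.
- A *sum* is a finite $\mathbb Z$-linear combination of networks.
- A *slope term* of type $(D_1,\dots,D_n)$ is $\lambda y_1\dots y_n.\,Q$, where $y_i:D_i$ and $Q$ is a sum whose networks have their heads among the $y_i$.

At every depth, we identify networks that differ by renaming bound variables or by reordering binders without violating scopes, and we collect coefficients. Equality is decidable by recursion, trying all bijections between binders.

Let $s$ assign a slope to each free variable. A sum $Q$ denotes a scalar function $[\![Q]\!]_s$ on pairs $(x,\pi)$, where $x:D$ is a free variable and $\pi\in P_D$. It is linear in $Q$, and:

- $[x(\bar T)]$ denotes the indicator of the pair $(x,[\![\bar T]\!]_s)$;
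- $\int_{\bar y\leftarrow x(\bar T).i}Q$ denotes $\sum_\rho s_x([\![\bar T]\!]_s,i,\rho)\,[\![Q]\!]_{s,\bar y:=\rho}$;
- $\lambda\bar y.Q$ denotes the slope $(\pi,i,\rho)\mapsto[\![Q]\!]_{s,\bar y:=\pi}(y_i,\rho)$.

These clauses respect the identifications, since finite sums and scalar products commute.

We associate a sum $Q(u)$ to each long normal data term $u:\mathsf g$. The map $Q$ is additive. Suppose $u=x\,(\lambda\bar y_1.u_1)\dots(\lambda\bar y_n.u_n)$. Split $Q(u_i)=Q_i^{\rm in}+Q_i^{\rm out}$, where $Q_i^{\rm in}$ contains the networks whose head is in $\bar y_i$. Then put
$$C=x(\lambda\bar y_1.Q_1^{\rm in},\dots,\lambda\bar y_n.Q_n^{\rm in}),\qquad\qquad Q(u)=[C]+\sum_i\int_{\bar y_i\leftarrow C.i}Q_i^{\rm out},$$
where binders distribute over sums.

**Lemma 4.4.** *If each free variable $x$ is interpreted by an element with coordinates $(s_x,v_x)$, then the value of $u$ is*
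$$\sum_{x,\pi}[\![Q(u)]\!]_s(x,\pi)\,v_x(\pi).$$
*Moreover, every closed $\mathbb F_p$-term has coordinates.*

*Proof.* We use induction on $u$. The group operations are immediate. For an application as above, the induction hypothesis for $u_i$ says that $\lambda\bar y_i.u_i$ has the slope $[\![\lambda\bar y_i.Q_i^{\rm in}]\!]_s$ and the offset
$$\rho\mapsto\sum_{z,\pi}[\![Q_i^{\rm out}]\!]_{s,\bar y_i:=\rho}(z,\pi)\,v_z(\pi).$$
Substituting these into (2) for $x$ gives the formula.

The same description gives coordinates for any closed term $\lambda\bar y.u$, if we regard its constants as variables of type $\mathsf g$. ∎

### 4.3. Distinct sums can be separated

**Lemma 4.5.** *If $Q\ne Q'$ are sums, then $[\![Q]\!]_s\ne[\![Q']\!]_s$ for some prime $p$ and some assignment $s$.*

*Proof.* As in Section 3, we build generic arguments from operation symbols and a finite set of labels. We use the symbols
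$$\mathsf{const}_\ell,\qquad\mathsf{name}_{i,\ell,j},\qquad\mathsf{wt}_{i,\ell},\qquad\mathsf{test},\qquad\mathsf{pack},$$
with a separate copy for each arity needed. Here $\ell$ is a label, and $\mathsf{const}_\ell$ is nullary.

*Generic slopes.* Fix for now any interpretation of the symbols in $\mathbb F_p$. We define $\mathtt{gen}_D:\mathbb F_p\to S_D$ and $\mathtt{code}_D:S_D\to\mathbb F_p$ by recursion on types, applying $\mathtt{code}$ to tuples componentwise. Writing $\delta$ for the indicator of a point, put
$$\mathtt{gen}_D(\nu)(\pi,i,-)=\sum_\ell\mathsf{wt}_{i,\ell}(\nu,\mathtt{code}\,\pi)\ \delta_{\rho_\ell},\qquad\rho_\ell=\big(\mathtt{gen}(\mathsf{name}_{i,\ell,j}(\nu,\mathtt{code}\,\pi))\big)_j .$$
For a tuple $\bar\ell$ of $n$ labels, let $\pi_{\bar\ell}=(\mathtt{gen}_{D_i}(\mathsf{const}_{\ell_i}))_i$. Put
$$\mathtt{code}_D(\sigma)=\mathsf{pack}\Big(\Big(\sum_{i,\rho}\sigma(\pi_{\bar\ell},i,\rho)\ \mathsf{test}(\mathsf{const}_{\ell_i},\mathtt{code}\,\rho)\Big)_{\bar\ell}\Big).$$

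A *naming* $\nu$ assigns a scalar to each variable $x$, and hence the slope $s_x=\mathtt{gen}(\nu(x))$. For slope terms, calls and sums, set
$$T^\nu=\mathtt{code}\,[\![T]\!]_s,\qquad x(\bar T)^\nu=(\nu(x),\bar T^\nu),\qquad Q^\nu=\sum_{x,\pi}[\![Q]\!]_s(x,\pi)\ \mathsf{test}(\nu(x),\mathtt{code}\,\pi).$$
Unfolding the definitions gives
$$\begin{aligned}[C]^\nu&=\mathsf{test}(C^\nu),\\ \Big(\int_{\bar y\leftarrow C.i}Q\Big)^\nu&=\sum_\ell\mathsf{wt}_{i,\ell}(C^\nu)\ Q^{\nu[y_j\mapsto\mathsf{name}_{i,\ell,j}(C^\nu)]_j},\\ (\lambda\bar y.Q)^\nu&=\mathsf{pack}\big((Q^{\nu[y_j\mapsto\mathsf{const}_{\ell_j}]_j})_{\bar\ell}\big).\end{aligned}\tag{3}$$
These equations also define values in the ring $\mathcal R$, and the values in $\mathbb F_p$ are their homomorphic images. By Lemma 3.3, it suffices to find a naming with $Q^\nu\ne Q'^\nu$ in $\mathcal R$.

*Separation in $\mathcal R$.* Call a naming *good* if it is injective and each name is an atom with outer symbol $\mathsf{const}_\ell$ or $\mathsf{name}_{i,\ell,j}$. A label is *unused* if it is not the label $\ell$ of any of these outer symbols.

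We claim that, under a good naming with enough unused labels, distinct sums have distinct values, and so do distinct slope terms of the same type. The proof is by induction on nesting depth. The number of labels consumed at each level is bounded by the size of the expressions, so a large enough initial supply never runs out.

For slope terms $\lambda\bar y.Q$ and $\lambda\bar y.Q'$, give distinct unused labels to $\bar y$. The claim for sums shows that the corresponding arguments of $\mathsf{pack}$ differ.

For sums, it suffices to show that a nonzero sum has a nonzero value. By (3), the value of a network $W$ is a sum of monomials, one for each labelling $\kappa$ of its binders:
$$m(W,\kappa)=\mathsf{test}(C_0^{\nu_\kappa})\prod_{r\ge1}\mathsf{wt}_{i_r,\kappa(r)}(C_r^{\nu_\kappa}).$$
Here $\nu_\kappa$ extends $\nu$ as prescribed by (3). This description does not depend on the order of the binders.

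Choose a network $W$ with a nonzero coefficient, and an injective labelling $\kappa$ by unused labels. Suppose that $m(W',\kappa')=m(W,\kappa)$ for a network $W'$ of the sum. We show that $W'=W$.

Each binder contributes one $\mathsf{wt}$ factor, which displays its label. So $\kappa'$ is injective and has the same image as $\kappa$. In particular, both extended namings are good. Match the binders of $W$ and $W'$ by their labels. Matched binders have the same index $i$, and their calls have the same value.

Go through the binders of $W$ in order. The heads of two matched calls have the same name. Hence they are the same free variable, or corresponding variables of a pair of binders already treated. They therefore have the same type, so the current binders bind variables of the same types. Those variables also receive the same names.

We may thus identify corresponding bound variables, obtaining a single good naming for both networks. By the induction hypothesis, matched calls have equal slope terms, and so are equal. The same holds for the final calls. Hence $W'=W$.

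The coefficient of $m(W,\kappa)$ in the value of the sum is therefore a positive multiple of the coefficient of $W$. So it is nonzero, which proves the claim. To finish, name the free variables of $Q$ and $Q'$ by distinct atoms $\mathsf{const}_\ell$. ∎

### 4.4. Proof of Theorem 4.1

Given $w=w'$, put both sides in long normal form and test whether $Q(w)=Q(w')$.

If so, the equation holds in every $\mathbb F_p$ by Lemma 4.4.

If not, Lemma 4.5 gives $p$ and $s$ such that the two denotations differ at some pair $(x,\pi)$. Choose offsets that equal $1$ at this pair and $0$ elsewhere. Lemma 4.2 realizes these slopes and offsets by closed terms. By Lemma 4.4, those terms falsify the equation. ∎

## 5. Equivalence under observations with fresh letters is decidable

A context that can create letters detects every difference between $M$ and $N$ that it can reach. To state this, put $M$ and $N$ in long normal form and take a fresh variable $z:o$. Define their superposition by
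$$(\lambda\bar x.\,y\,\bar M)\wedge(\lambda\bar x.\,y'\,\bar N)=\begin{cases}\lambda\bar x.\ y\,(M_1\wedge N_1)\dots(M_k\wedge N_k)&\text{if }y=y',\\ \lambda\bar x.\ z&\text{otherwise.}\end{cases}$$
Let $U=M\wedge N$. Since $\approx_2$ is decidable, the following lemma completes the proof of Theorem 1.2.

**Lemma 5.1.** *The following are equivalent:*

1. *$M\not\approx_4N$;*
2. *$F\,U=_\beta z$ for some context $F$ over $\{\mathtt c\}$;*
3. *$\lambda zz'.\,U\ \not\approx_2\ \lambda zz'.\,U\{z:=z'\}$.*

*Proof.* We compute normal forms with the Krivine machine [Kri07], on long normal terms. A state is a term of type $o$ with an environment $\eta$, which maps variables to closures or letters. The transitions are as follows.

- At $y\,u_1\dots u_k$ with $\eta(y)=(\lambda\bar x.v,\eta')$, go to $v$ in the environment $\eta'[x_j\mapsto(u_j,\eta)]_j$. We say that this call *enters* $\lambda\bar x.v$.
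- At $\mathtt{new}\,(\lambda h.v)$, print a binder for a fresh letter, bind $h$ to that letter, and go to $v$.
- At $h\,v$, where $h$ is a unary constant or is bound to a letter, print that symbol and go to $v$.
- At $\mathtt c$ or at a free $z$, print it and stop.

The run of a context $\lambda y.v$ on a term starts at $v$, with $y$ bound to that term.

(1 ⇒ 2). The runs of a context on $M$, $N$ and $U$ agree until the third reaches an occurrence of $z$. So if the context separates $M$ from $N$, its output on $U$ ends in $z$. Replace $\mathtt{new}$ by $\lambda k.\,k\,(\lambda x.x)$ to obtain (2).

(2 ⇒ 1). Put $F$ in long normal form. Recursively replace each of its subterms $y\,(\lambda\bar x_1.v_1)\dots(\lambda\bar x_k.v_k)$ of type $o$, with $y$ a variable, by
$$\mathtt{new}\,\big(\lambda h.\ y\,(\lambda\bar x_1.\,h^1v'_1)\dots(\lambda\bar x_k.\,h^kv'_k)\big).$$
Here $v'_j$ is the transform of $v_j$, and $h^j$ means $j$ applications of $h$. This only inserts printing steps, so the run on $U$ still reaches $z$.

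At that moment, the runs on $M$ and $N$ have printed the same prefix. Their head variables $y\ne y'$ are bound on the current branch. Throughout a run, abstractions of the argument are entered only by calls in the context, and each execution of such a call has created its own letter.

Consequently, the $j$-th variable of an abstraction on the branch is bound to a closure that prints the letter belonging to that abstraction exactly $j$ times. It then prints $\mathtt{new}$ or $\mathtt c$. Distinct variables give different letters or different values of $j$. So the two outputs differ.

(2 ⇒ 3). The context $\lambda y.\,F\,(y\,(\mathtt a\,\mathtt c)\,\mathtt c)$ gives the outputs $\mathtt a\,\mathtt c$ and $\mathtt c$.

(3 ⇒ 2). Let $F'$ separate the two terms. Its runs on them agree with its run on $\lambda z_1z_2.\,U$ until the latter reaches the free variable $z$. Hence that run does reach $z$. Take $F=\lambda y.\,F'(\lambda z_1z_2.\,y)$, with $\mathtt a$ replaced by the identity. ∎

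## 6. Final remarks

### 6.1. On complexity

At type $\mathtt{Bool}$, each of the five relations coincides with β-convertibility. All five are therefore Tower-hard, by Statman's lower bound [Sta79] as presented in [Ngu24]. By [Ngu24, Theorem 3.1], this holds even for homogeneous long-safe inputs. We do not claim a matching upper bound, since Lemma 2.3 finds its normal forms by unbounded search.

### 6.2. Origins of the ingredients

Splitting a function according to the first argument it calls is the idea behind sequential algorithms [BC82] and the `catch` operator [CCF94]. Laird [Lai07] uses it to retract all types onto low-order ones, in a setting with no output. Lemma 2.6 adapts that technique. With output, the extra calls made by a retraction would be observable. The probe removes this obstacle by cancelling what they print, much like Bennett's uncomputation [Ben73].

The link between Church encodings and finite automata used in [Ngu24] goes back to Hillebrand and Kanellakis [HK96]. Section 3 is a variant, modulo the group laws, of Statman's finite completeness theorem [Sta82].

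Linearity in ground arguments is familiar from weighted relational semantics [LMMP13] and from the order-lowering equations of [KDG20]. Isolating injective labellings, as in Lemma 4.5, is the argument by which homomorphism counts distinguish finite structures [Lov67].

### 6.3. Nearby undecidable problems

Several extensions of the calculus make equivalence undecidable. Loader proved this for primitive Booleans with divergence [Loa01]. Bojańczyk, Fabiański and Stefański proved it for the higher-order types of the polyregular λ-calculus [BFS26]. Xiao and Sun proved it for the trees generated by higher-order recursion schemes [XS26].

Our proof uses two features of the pure calculus. Every computation terminates, and a context may abandon a call to its argument after seeing its first move. Together, these make the finitely many templates of Section 2.5 both exhaustive and realizable.

## References

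- [BC82] G. Berry and P.-L. Curien. Sequential algorithms on concrete data structures. *Theoretical Computer Science* 20, 1982.
- [BDS13] H. Barendregt, W. Dekkers and R. Statman. *Lambda Calculus with Types*. Cambridge University Press, 2013.
- [Ben73] C. H. Bennett. Logical reversibility of computation. *IBM Journal of Research and Development* 17, 1973.
- [BFS26] M. Bojańczyk, G. Fabiański and R. Stefański. Polyregular equivalence is undecidable in higher-order types. arXiv:2604.11935, 2026.
- [CCF94] R. Cartwright, P.-L. Curien and M. Felleisen. Fully abstract semantics for observably sequential languages. *Information and Computation* 111, 1994.
- [HK96] G. Hillebrand and P. Kanellakis. On the expressive power of simply typed and let-polymorphic lambda calculi. *LICS*, 1996.
- [KDG20] N. Kobayashi, U. Dal Lago and C. Grellois. On the termination problem for probabilistic higher-order recursive programs. *Logical Methods in Computer Science* 16(4), 2020.
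- [Kri07] J.-L. Krivine. A call-by-name lambda-calculus machine. *Higher-Order and Symbolic Computation* 20, 2007.
- [Lai07] J. Laird. Bistable biorders: a sequential domain theory. *Logical Methods in Computer Science* 3(2), 2007.
- [LMMP13] J. Laird, G. Manzonetto, G. McCusker and M. Pagani. Weighted relational models of typed lambda-calculi. *LICS*, 2013.
- [Loa98] R. Loader. Unary PCF is decidable. *Theoretical Computer Science* 206, 1998.
- [Loa01] R. Loader. Finitary PCF is not decidable. *Theoretical Computer Science* 266, 2001.
- [Lov67] L. Lovász. Operations with structures. *Acta Mathematica Academiae Scientiarum Hungaricae* 18, 1967.
- [MR65] W. D. Maurer and J. L. Rhodes. A property of finite simple non-abelian groups. *Proceedings of the American Mathematical Society* 16, 1965.
- [Ngu24] L. T. D. Nguyễn. Simply typed convertibility is TOWER-complete even for safe lambda-terms. *Logical Methods in Computer Science* 20(3), 2024. arXiv:2305.12601.
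- [Pad96] V. Padovani. Decidability of all minimal models. *TYPES '95*, LNCS 1158, 1996.
- [Sch99] M. Schmidt-Schauß. Decidability of behavioural equivalence in unary PCF. *Theoretical Computer Science* 216, 1999.
- [Sta79] R. Statman. The typed λ-calculus is not elementary recursive. *Theoretical Computer Science* 9, 1979.
- [Sta82] R. Statman. Completeness, invariance and λ-definability. *Journal of Symbolic Logic* 47, 1982.
- [XS26] M. Xiao and Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678, 2026.
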